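\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\App}{App}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}

\title{\bfseries The best rank-one approximation ratio\\ of complex tensors with two long sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The squared ratio of spectral to Frobenius norm of a complex $\ell\times m\times n$ tensor is proved to be at least $(1/m+1/n)/(\ell+1)$, with equality precisely for direct sums of copies of an exterior multiplication tensor. Together with a second inequality, this gives the exact best rank-one approximation ratio for infinitely many formats in which the elementary lower bound is not attained, for every $\ell\ge2$. For tensors of any order with two sufficiently long sides $m$ and $n$, the squared ratio is found to be asymptotic to $(1/m+1/n)/L$ as the product $L$ of the other sides grows.
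\end{abstract}

\section{Introduction}

The spectral norm of an $m\times n$ matrix with $m\le n$ is at least $1/\sqrt m$ times its Frobenius norm. Matrices with orthonormal rows show that this constant is optimal, over the real as well as over the complex numbers. For tensors the corresponding constant depends on the field. Over the complex numbers it is
\[
\App(n_1,\dots,n_d)=\min_{0\ne T\in\C^{n_1\times\dots\times n_d}}\frac{\|T\|_\sigma}{\|T\|_F}.
\]
Qi~\cite{Qi} named such constants best rank-one approximation ratios and posed the problem of finding them. If $2\le n_1\le\dots\le n_d$ and $d\ge3$, then
\begin{equation}\label{eq:known}
\frac1{\sqrt{n_1\cdots n_{d-1}}}\le\App(n_1,\dots,n_d)\le\frac{10\sqrt{d\ln d}}{\sqrt{n_1\cdots n_{d-1}}}.
\end{equation}
The lower bound is elementary, and the upper bound comes from random tensors~\cite{KT}; see also~\cite{CKP99,LNSU}.

Over the real numbers many exact values are available~\cite{KP,KM,LNSU,AKU}, largely because composition formulas for sums of squares produce tensors that attain the elementary bound. Over the complex numbers this source of examples is missing. Li, Nakatsukasa, Soma and Uschmajew~\cite{LNSU} proved that for $\ell\le m\le n$ the elementary bound for $\App(\ell,m,n)$ is attained only when $n\ge\ell m$. For $n<\ell m$ they left open both the exact value and any quantitative improvement of the bound. Exact values above the elementary bound are known in isolated cases, such as $\App(2,2,2)=2/3$~\cite{CKP00} and $\App(2,2,2,2)=\sqrt2/3$~\cite{DFLW}. We are not aware of an infinite family.

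In this paper we obtain such families for every $\ell\ge 2$. Our main result is the following inequality.

\begin{thm}\label{thm:main}
Every complex $\ell\times m\times n$ tensor $T$ satisfies
\begin{equation}\label{eq:main}
\|T\|_\sigma^2\ge\frac1{\ell+1}\left(\frac1m+\frac1n\right)\|T\|_F^2 .
\end{equation}
The constant equals $\App(\ell,m,n)^2$ if and only if
\[
m=t\binom\ell k,\qquad n=t\binom\ell{k+1}
\]
for integers $t\ge1$ and $0\le k\le\ell-1$. In that case the minimizer is unique up to scaling and unitary transformations, and it is the direct sum of $t$ copies of the tensor
\[
K_k\colon\C^\ell\times\Lambda^k\C^\ell\to\Lambda^{k+1}\C^\ell,\qquad (x,v)\mapsto x\wedge v .
\]
\end{thm}

Here direct sums are taken in the last two modes (see the notation below), and no ordering of $\ell,m,n$ is assumed. For instance,
\[
\App(4,4,6)=\frac1{\sqrt{12}},\qquad \App(5,10,10)=\frac1{\sqrt{30}}.
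\]
For cubic formats we get $\App(n,n,n)\ge\sqrt{2/(n(n+1))}$. This improves the lower bound $1/n$ of~\cite{CKP99,LNSU} by a factor tending to $\sqrt2$.

Theorem~\ref{thm:main} is proved in section~\ref{sec:main}. For a given $\ell$ it is sharp at $\ell$ values of the quotient $n/m$, and one may ask what happens in between. In section~\ref{sec:other} we answer this, up to a bounded error in $\App^{-2}$, for the whole interval between the two largest values.

\begin{thm}\label{thm:linear}
Let $\ell\ge2$ and $(\ell-1)m/2\le n\le\ell m$. Then
\[
\frac{\ell(\ell-1)m+2n}{\ell+1}-\ell^2<\App(\ell,m,n)^{-2}\le\frac{\ell(\ell-1)m+2n}{\ell+1}.
\]
Equality holds on the right whenever $\ell m-n$ is divisible by $\binom{\ell+1}2$.
\end{thm}

For $\ell=3$ the range is $m\le n\le3m$. Up to exchanging $m$ and $n$, it contains all formats $3\times m\times n$ other than those with $n>3m$, where $\App^{-2}=3m$. In this range $\App(3,m,n)^{-2}$ differs from $(3m+n)/2$ by less than $9$, and it equals $(3m+n)/2$ if $6$ divides $3m-n$.

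The same constructions are asymptotically optimal for all values of $n/m$ and for tensors of every order.

\begin{thm}\label{thm:order}
Let $d\ge3$, let $\ell_1,\dots,\ell_{d-2}\ge2$, and put $L=\ell_1\cdots\ell_{d-2}$. Then
\[
L\left(\frac{mn}{m+n}-2^L\right)\le\App(\ell_1,\dots,\ell_{d-2},m,n)^{-2}\le\frac{L}{1-\frac12L^{-1/12}}\cdot\frac{mn}{m+n}.
\]
\end{thm}

In particular, if $m\le n$, $L\to\infty$ and $m/2^L\to\infty$, then
\[
\App(\ell_1,\dots,\ell_{d-2},m,n)=(1+o(1))\,\frac{\sqrt{1+m/n}}{\sqrt{Lm}},
\]
uniformly in $d$. For these formats, the constant that~\eqref{eq:known} places between $1$ and $10\sqrt{d\ln d}$ is therefore $\sqrt{1+m/n}$.

All three theorems can be read in other ways. The number $1-\App^2$ is the largest geometric measure of entanglement of a pure state of the given format, and $1/\App$ is the largest ratio of nuclear to Frobenius norm~\cite{DFLW,LNSU}. We do not determine the ratio for all formats. In particular, its asymptotic constant for $n\times n\times n$ tensors remains open.

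\subsection*{Notation}

For $T=[t_{i_1\dots i_d}]$ the two norms are
\[
\|T\|_F^2=\sum|t_{i_1\dots i_d}|^2,\qquad
\|T\|_\sigma=\max_{\|x^1\|=\dots=\|x^d\|=1}\Big|\sum t_{i_1\dots i_d}\,x^1_{i_1}\cdots x^d_{i_d}\Big| .
\]
For matrices, $\|\cdot\|_1$ is the sum of the singular values, and $X\preceq Y$ means that $Y-X$ is positive semidefinite.

We identify an $\ell\times m\times n$ tensor $T$ with its slices $A_1,\dots,A_\ell$, regarded as linear maps $\C^m\to\C^n$, and write
\[
A(x)=\sum_ix_iA_i,\qquad C=\sum_iA_i^*A_i,\qquad R=\sum_iA_iA_i^* .
\]
Then $\|T\|_\sigma=\max_{\|x\|=1}\|A(x)\|_\sigma$ and $\|T\|_F^2=\tr C=\tr R$. It is convenient to work with
\[
\varphi(n_1,\dots,n_d)=\App(n_1,\dots,n_d)^{-2}=\max\{\|T\|_F^2\colon\|T\|_\sigma\le1\}.
\]
The direct sum of two tensors with slices $A_1,\dots,A_\ell$ and $B_1,\dots,B_\ell$ has the block diagonal slices $A_i\oplus B_i$. Its spectral norm is the larger of the two spectral norms, while the squared Frobenius norms add up. Appending zero rows or columns to the slices changes neither norm.

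The space $\Lambda^k\C^\ell$ carries the inner product for which the vectors $e_{i_1}\wedge\dots\wedge e_{i_k}$ with $i_1<\dots<i_k$ are orthonormal. The symbol $\E$ denotes the average over uniformly distributed complex unit vectors.

\section{Proof of the main result}\label{sec:main}

Inequality~\eqref{eq:main} is equivalent to
\begin{equation}\label{eq:phi}
\varphi(\ell,m,n)\le(\ell+1)\frac{mn}{m+n}.
\end{equation}
The proof of Theorem~\ref{thm:main} has three parts. In section~\ref{sec:K} we check that direct sums of copies of $K_k$ attain this bound. In section~\ref{sec:moment} we prove~\eqref{eq:phi} by comparing the second and fourth moments of the singular values of $A(x)$. This also shows that for a tensor attaining the bound, every $A(x)$ with $\|x\|=1$ is a partial isometry. In section~\ref{sec:equality} we use this property to identify the tensor.

The tools come from operator space theory. The comparison of second and fourth moments is familiar from noncommutative Khintchine inequalities; see Haagerup and Musat~\cite{HM}. The slices of $K_k$ are fermionic creation operators, which serve as extremal examples in~\cite{HM} and, earlier, in the work of Haagerup and Itoh on the noncommutative Grothendieck inequality~\cite{HI}.

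\subsection{The norms of $K_k$}\label{sec:K}

Let $0\le k\le\ell-1$. The slice $A_i=e_i\wedge(\cdot)$ of $K_k$ annihilates the basis vectors that contain $e_i$. It maps the remaining ones to distinct basis vectors, up to sign. Hence it has norm one. Any unit vector $x$ is mapped to $e_1$ by a unitary matrix, and this matrix induces unitary maps on the exterior powers. Therefore $\|A(x)\|_\sigma=1$ for all unit vectors $x$, and $\|K_k\|_\sigma=1$.

Counting the indices that are absent from or present in a basis vector gives
\begin{equation}\label{eq:RC}
C=(\ell-k)I,\qquad R=(k+1)I .
\end{equation}
The squared Frobenius norm of $K_k$ is thus
\begin{equation}\label{eq:Fk}
F_k=(\ell-k)\binom\ell k=(k+1)\binom\ell{k+1}.
\end{equation}
The direct sum of $t$ copies has spectral norm one and squared Frobenius norm $F=tF_k$. With $m=t\binom\ell k$ and $n=t\binom\ell{k+1}$ we get $F/m+F/n=\ell+1$, which is equality in~\eqref{eq:main}.

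\subsection{A fourth moment bound}\label{sec:moment}

\begin{prop}\label{prop:moment}
Let $T\ne0$ be an $\ell\times m\times n$ tensor with $\|T\|_\sigma\le1$, and let $F=\|T\|_F^2$. Then
\[
\frac Fm+\frac Fn\le\ell+1 .
\]
If equality holds, then $C=(F/m)I$, $R=(F/n)I$, and $A(x)$ is a partial isometry for every unit vector $x$.
\end{prop}

For the proof we need the standard moments of a random unit vector in $\C^\ell$,
\begin{equation}\label{eq:moments}
\E\,\bar x_ix_j=\frac{\delta_{ij}}\ell,\qquad
\E\,\bar x_ix_j\bar x_px_q=\frac{\delta_{ij}\delta_{pq}+\delta_{iq}\delta_{jp}}{\ell(\ell+1)} .
\end{equation}
We record them in a form that will be used twice.

\begin{lm}\label{lm:average}
Let $W_{ij}$, $1\le i,j\le\ell$, be $m\times m$ matrices. Put $W(x)=\sum_{i,j}\bar x_ix_jW_{ij}$ and $S=\sum_iW_{ii}$. Then
\[
\E\,W(x)=\frac S\ell,\qquad
\E\,W(x)^2=\frac1{\ell(\ell+1)}\Big(S^2+\sum_{i,j}W_{ij}W_{ji}\Big).
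\]
\end{lm}

\begin{proof}
Expand $W(x)$ and $W(x)^2$ and apply~\eqref{eq:moments}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moment}]
Take $W_{ij}=A_i^*A_j$, so that $W(x)=A(x)^*A(x)$ and $S=C$. We have $\sum_{i,j}\tr(A_i^*A_jA_j^*A_i)=\tr R^2$. For a unit vector $x$ the eigenvalues of $W(x)$ lie in $[0,1]$. Lemma~\ref{lm:average} therefore gives
\begin{equation}\label{eq:defect}
0\le\ell(\ell+1)\,\E\tr\big(W(x)-W(x)^2\big)=(\ell+1)F-\tr C^2-\tr R^2 .
\end{equation}
By the Cauchy--Schwarz inequality, $\tr C^2\ge F^2/m$ and $\tr R^2\ge F^2/n$, with equality only if $C$ and $R$ are multiples of the identity. This proves the inequality and the claim about $C$ and $R$. In the case of equality, the continuous nonnegative integrand in~\eqref{eq:defect} vanishes everywhere. Then $W(x)$ is an orthogonal projection for every unit vector $x$.
\end{proof}

\subsection{The case of equality}\label{sec:equality}

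\begin{prop}\label{prop:equality}
Suppose that equality holds in Proposition~\ref{prop:moment}. Then there are integers $t\ge1$ and $0\le k\le\ell-1$ such that, after unitary changes of basis in $\C^m$ and $\C^n$, the tensor $T$ is the direct sum of $t$ copies of $K_k$.
\end{prop}

The structure of linear spaces of multiples of partial isometries is known from the work of Arazy and Friedman~\cite{AF} and of Neal and Russo~\cite{NR03,NR06}. We include a short argument for the case needed here. Let $e_{ij}$ denote the matrix units of the Lie algebra $\mathfrak{gl}_\ell(\C)$.

\begin{lm}\label{lm:lie}
Suppose that $A(x)$ is a partial isometry for every unit vector $x$. Put
\[
E_{ij}=A_iA_j^*,\qquad G_{ij}=\delta_{ij}I-A_j^*A_i .
\]
Then $e_{ij}\mapsto E_{ij}$ and $e_{ij}\mapsto G_{ij}$ are representations of $\mathfrak{gl}_\ell(\C)$ on $\C^n$ and $\C^m$, respectively, and both respect adjoints. The map $\C^\ell\otimes\C^m\to\C^n$ given by $x\otimes v\mapsto A(x)v$ is equivariant.
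\end{lm}

\begin{proof}
Clearly $E_{ij}^*=E_{ji}$ and $G_{ij}^*=G_{ji}$. By homogeneity, $A(x)A(x)^*A(x)=\|x\|^2A(x)$ for all $x\in\C^\ell$. Comparing the coefficients of $x_ix_p\bar x_j$ yields
\[
A_iA_j^*A_p+A_pA_j^*A_i=\delta_{ij}A_p+\delta_{jp}A_i .
\]
This is the first of the two identities
\begin{equation}\label{eq:intertwine}
E_{ij}A_p=A_pG_{ij}+\delta_{jp}A_i,\qquad
A_q^*E_{ij}=G_{ij}A_q^*+\delta_{iq}A_j^* .
\end{equation}
The second follows by taking adjoints and exchanging $i$ and $j$. From~\eqref{eq:intertwine} we obtain
\begin{align*}
[E_{ij},E_{pq}]&=(E_{ij}A_p)A_q^*-A_p(A_q^*E_{ij})=\delta_{jp}E_{iq}-\delta_{iq}E_{pj},\\
[G_{ij},G_{pq}]&=A_q^*(A_pG_{ij})-(G_{ij}A_q^*)A_p
=\delta_{iq}A_j^*A_p-\delta_{jp}A_q^*A_i=\delta_{jp}G_{iq}-\delta_{iq}G_{pj}.
\end{align*}
These are the commutation relations of the matrix units. Since $e_{ij}e_p=\delta_{jp}e_i$, the first identity in~\eqref{eq:intertwine} is the asserted equivariance.
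\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equality}]
Put $r=F/n$. By Proposition~\ref{prop:moment} we have $R=rI$ and $C=(\ell+1-r)I$, and Lemma~\ref{lm:lie} applies. Both representations respect adjoints, so they are orthogonal sums of irreducible ones. The operators $E_{ii}$ and $G_{ii}$ are orthogonal projections. Every highest weight that occurs is therefore of the form $(1,\dots,1,0,\dots,0)$, and every irreducible summand is unitarily equivalent to some $\Lambda^j\C^\ell$ with $0\le j\le\ell$.

On $\Lambda^j\C^\ell$ the element $\sum_ie_{ii}$ acts as multiplication by $j$. On the other hand,
\[
\sum_iE_{ii}=R=rI,\qquad\sum_iG_{ii}=\ell I-C=(r-1)I .
\]
Hence $r=k+1$ for an integer $0\le k\le\ell-1$, and there are unitary identifications
\[
\C^m=\Lambda^k\C^\ell\otimes\C^t,\qquad\C^n=\Lambda^{k+1}\C^\ell\otimes\C^{t'}
\]
under which the Lie algebra acts on the first factors only.

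By Pieri's rule, $\Lambda^{k+1}\C^\ell$ occurs exactly once in $\C^\ell\otimes\Lambda^k\C^\ell$. Equivariance and Schur's lemma imply that $A(x)=(x\wedge\cdot\,)\otimes U$ for a linear map $U\colon\C^t\to\C^{t'}$. By~\eqref{eq:RC},
\[
C=(\ell-k)\,I\otimes U^*U,\qquad R=(k+1)\,I\otimes UU^* .
\]
Since $C=(\ell-k)I$ and $R=(k+1)I$, the map $U$ is unitary. After a change of basis it is the identity.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Intermediate formats and higher order}\label{sec:other}

We turn to Theorems~\ref{thm:linear} and~\ref{thm:order}. Both lower bounds for $\varphi$ come from one construction, given in section~\ref{sec:sums}. The upper bounds are proved in sections~\ref{sec:linear} and~\ref{sec:order}.

\subsection{Direct sums of neighboring exterior multiplications}\label{sec:sums}

For $0\le k\le\ell$ define the linear function
\[
h_k(m,n)=\frac{(\ell-k)(\ell-k+1)\,m+k(k+1)\,n}{\ell+1}.
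\]
For $-1\le k\le\ell$ let $v_k=\big(\binom\ell k,\binom\ell{k+1}\big)$. In particular, $v_{-1}=(0,1)$ and $v_\ell=(1,0)$.

\begin{prop}\label{prop:sums}
Let $0\le k\le\ell$ and $(m,n)=av_{k-1}+bv_k$ with real $a,b\ge0$. Then
\[
\varphi(\ell,m,n)>h_k(m,n)-\ell\binom\ell k .
\]
If $a$ and $b$ are integers, then $\varphi(\ell,m,n)\ge h_k(m,n)$. Moreover, for all $\ell,m,n$,
\begin{equation}\label{eq:lower}
\varphi(\ell,m,n)\ge\ell\left(\frac{mn}{m+n}-2^\ell\right).
\end{equation}
\end{prop}

\begin{proof}
We interpret $K_{-1}$ and $K_\ell$ as a zero row and a zero column, so that~\eqref{eq:Fk} remains valid with $F_{-1}=F_\ell=0$. By~\eqref{eq:Fk},
\[
h_k(v_k)=\frac{(\ell-k+1)F_k+kF_k}{\ell+1}=F_k,\qquad
h_k(v_{k-1})=\frac{(\ell-k)F_{k-1}+(k+1)F_{k-1}}{\ell+1}=F_{k-1}.
\]
Thus $h_k(m,n)=aF_{k-1}+bF_k$. Take the direct sum of $\lfloor a\rfloor$ copies of $K_{k-1}$ and $\lfloor b\rfloor$ copies of $K_k$, and pad it with zeros to the format $\ell\times m\times n$. Its spectral norm is at most one, and its squared Frobenius norm is $\lfloor a\rfloor F_{k-1}+\lfloor b\rfloor F_k$. As $F_{k-1}+F_k=\ell\binom\ell k$, the first two claims follow.

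The slopes of $v_{-1},\dots,v_\ell$ decrease from $\infty$ to $0$, so every pair $(m,n)$ has a representation as above for some $k$. Put $\theta=k/\ell$. Since $(j+1)/(\ell+1)\ge j/\ell$ for $0\le j\le\ell$, we have
\[
h_k(m,n)\ge\ell\big((1-\theta)^2m+\theta^2n\big)\ge\ell\,\frac{mn}{m+n},
\]
where the last step is minimization over $\theta$. Together with $\binom\ell k\le2^\ell$ this gives~\eqref{eq:lower}.
\end{proof}

\subsection{The case $n\ge(\ell-1)m/2$}\label{sec:linear}

We show that for $k=1$ the value $h_k$ cannot be exceeded.

\begin{prop}\label{prop:linear}
For all $\ell,m,n$ we have
\[
\varphi(\ell,m,n)\le\ell m-\frac{2(\ell m-n)}{\ell+1}=h_1(m,n).
\]
\end{prop}

This is a quantitative form of the result of~\cite{LNSU} that $\varphi(\ell,m,n)<\ell m$ when $n<\ell m$. The proof uses the following lemma. It is the dual form of a separability result of Ando~\cite[Corollary~8.4]{Ando}; see also~\cite[Section~3]{ADMPR}. We derive it directly from Lemma~\ref{lm:average}.

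\begin{lm}\label{lm:trace}
Let $W=[W_{ij}]$ be a Hermitian $\ell\times\ell$ block matrix with $m\times m$ blocks. If $W(x)=\sum_{i,j}\bar x_ix_jW_{ij}\succeq0$ for all $x\in\C^\ell$, then $\|W\|_1\le\ell\tr W$.
\end{lm}

\begin{proof}
We may assume that $S=\sum_iW_{ii}$ is positive definite, since the general case follows by applying the result to $W+\varepsilon I$ and letting $\varepsilon\to0$. Let $D$ be the block diagonal matrix with $\ell$ blocks $S^{1/2}$, and put $V=D^{-1}WD^{-1}$. Then $V(x)\succeq0$ for all $x$, and $\sum_iV_{ii}=I$.

The sum of the matrices $V(x)$ over any orthonormal basis of $\C^\ell$ equals $\sum_iV_{ii}$. Hence $V(x)\preceq I$, and so $V(x)^2\preceq V(x)$, for every unit vector $x$. Averaging with Lemma~\ref{lm:average} gives $I+\sum_{i,j}V_{ij}V_{ji}\preceq(\ell+1)I$. It follows that
\[
\|DV\|_F^2=\tr(D^2V^2)=\tr\Big(S\sum_{i,j}V_{ij}V_{ji}\Big)\le\ell\tr S .
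\]
Since also $\|D\|_F^2=\ell\tr S$, we conclude that
\[
\|W\|_1=\|DVD\|_1\le\|DV\|_F\|D\|_F\le\ell\tr S=\ell\tr W . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Let $\|T\|_\sigma\le1$ and $F=\|T\|_F^2$. Form the $n\times\ell m$ matrix $B=[A_1\ \cdots\ A_\ell]$ and put $W=I-B^*B$. Then
\[
W(x)=\|x\|^2I-A(x)^*A(x)\succeq0,\qquad\tr W=\ell m-F .
\]
On the kernel of $B$, which has dimension at least $\ell m-n$, the matrix $W$ acts as the identity. The sum of the positive eigenvalues of $W$ is therefore at least $\ell m-n$. This sum equals $\frac12(\|W\|_1+\tr W)$, so Lemma~\ref{lm:trace} yields
\[
2(\ell m-n)\le\|W\|_1+\tr W\le(\ell+1)(\ell m-F).
\]
Solving for $F$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The upper bound is Proposition~\ref{prop:linear}. For the lower bound, write $(m,n)=av_0+bv_1$, where $v_0=(1,\ell)$ and $v_1=\big(\ell,\binom\ell2\big)$. The coefficients are
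\[
b=\frac{\ell m-n}{\binom{\ell+1}2},\qquad a=m-\ell b .
\]
They are nonnegative because $(\ell-1)m/2\le n\le\ell m$, and they are integers under the divisibility assumption. Now apply Proposition~\ref{prop:sums} with $k=1$.
\end{proof}

\subsection{Tensors of arbitrary order}\label{sec:order}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
An $L\times m\times n$ tensor can be reshaped to the format $\ell_1\times\dots\times\ell_{d-2}\times m\times n$. This preserves the Frobenius norm and does not increase the spectral norm. The lower bound therefore follows from~\eqref{eq:lower}.

For the upper bound, let $T$ have the given format, with $\|T\|_\sigma\le1$ and $F=\|T\|_F^2>0$. Contract its first $d-2$ modes with independent random unit vectors. The result is a random $n\times m$ matrix $A$ of norm at most one. Thus
\begin{equation}\label{eq:secondfourth}
\E\tr\big((A^*A)^2\big)\le\E\tr(A^*A)=\frac FL .
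\end{equation}

For $J\subseteq\{1,\dots,d-2\}$ put $\ell_J=\prod_{i\in J}\ell_i$. Let $T_J$ be the $n\ell_{J^c}\times m\ell_J$ unfolding of $T$ whose columns are indexed by the modes in $J$ and the mode of size $m$. In the expansion
\[
\tr\big((A^*A)^2\big)=\sum_{u,u',v,v'}\bar A_{vu}A_{vu'}\bar A_{v'u'}A_{v'u}
\]
the row indices pair the four factors as $(12)(34)$, and the column indices pair them as $(14)(23)$. By~\eqref{eq:moments}, averaging over the $i$-th unit vector gives the factor $1/(\ell_i(\ell_i+1))$ and a sum of two terms. In one term the indices of mode $i$ are paired like the row indices, and in the other like the column indices. With $M=\prod_i(\ell_i+1)$ we obtain
\begin{equation}\label{eq:unfold}
\E\tr\big((A^*A)^2\big)=\frac1{LM}\sum_J\tr\big((T_J^*T_J)^2\big).
\end{equation}

The matrix $T_J^*T_J$ has trace $F$ and rank at most $\min(m\ell_J,n\ell_{J^c})$. The Cauchy--Schwarz inequality and the estimate $\max(a,b)\ge a+b-\sqrt{ab}$ for $a,b>0$ give
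\[
\tr\big((T_J^*T_J)^2\big)\ge F^2\max\Big(\frac1{m\ell_J},\frac1{n\ell_{J^c}}\Big)
\ge F^2\Big(\frac1{m\ell_J}+\frac1{n\ell_{J^c}}-\frac1{\sqrt{mnL}}\Big).
\]
We have $\sum_J1/\ell_J=M/L$. Inserting these facts into~\eqref{eq:unfold} and using~\eqref{eq:secondfourth}, we arrive at
\[
\frac{F^2}{L^2}\Big(\frac1m+\frac1n-\frac\beta{\sqrt{mn}}\Big)\le\frac FL,\qquad\text{where}\quad
\beta=\prod_{i=1}^{d-2}\frac{2\sqrt{\ell_i}}{\ell_i+1}.
\]

For $s\ge2$ we have $2s^{7/12}\le s+1$. Indeed, at $s=2$ this says $2^{19}\le3^{12}$, and for $s\ge2$ the derivative of the left side is less than one. Hence $\beta\le L^{-1/12}$. Since $1/\sqrt{mn}\le\frac12(1/m+1/n)$, we conclude that
\[
F\Big(1-\tfrac12L^{-1/12}\Big)\Big(\frac1m+\frac1n\Big)\le L . \qedhere
\]
\end{proof}

Our results also measure how much the ratio depends on the field. Let $\ell$ be odd, and let $n$ be a multiple of both $2^\ell$ and $\binom\ell{(\ell-1)/2}$. By the Hurwitz--Radon construction, the real ratio in the format $\ell\times n\times n$ equals $1/\sqrt{\ell n}$; see~\cite{LNSU}. By Theorem~\ref{thm:main}, the complex ratio is larger by exactly the factor $\sqrt{2\ell/(\ell+1)}$.

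Finally, Proposition~\ref{prop:sums} leads to the question whether $\varphi(\ell,m,n)\le h_k(m,n)$ holds for every $k$. This is elementary for $k=0$ and $k=\ell$. It follows from Proposition~\ref{prop:linear} for $k=1$ and, after exchanging $m$ and $n$, for $k=\ell-1$. We have not proved it for $2\le k\le\ell-2$. For fixed $\ell$ and $m,n\to\infty$, the estimates~\eqref{eq:phi} and~\eqref{eq:lower} still determine $\varphi$ in these remaining ranges within the factor $1+1/\ell+o(1)$.

\end{document}
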